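\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Inj}{\mathcal{I}\mathrm{nj}}
\newcommand{\HHom}{\mathcal{H}\mathrm{om}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Perf}{Perf}
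\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\BC}{BC}
\newlist{renumerate}{enumerate}{1}
\setlist[renumerate]{label=(\roman*),itemsep=0mm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\title[Smooth vectors and Banach--Colmez Grassmannians]{Smooth vectors and Grassmannians of Banach--Colmez spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yi's theorem that the $k$-Grassmannian of an absolute Banach--Colmez space of positive slope $\mu$ is perfectoid exactly when $k\mu<1$. The main observation is that an affinoid perfectoid space has an affinoid perfectoid quotient by a profinite group whenever its smooth functions are dense. One congruence verifies this for $\GL_k(\OO_K)$, for all $k$ at once. The converse comes from the fact that an element of a principal ideal domain with all $p$-power roots is zero or a unit.
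\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The global sections of a vector bundle on the Fargues--Fontaine curve form a Banach--Colmez (BC) space \cite{Col,FF}. A BC space of small positive slope is a perfectoid polydisc, but the moduli space of its lines or planes is the quotient of an open part of a polydisc by a $p$-adic Lie group, and need not be perfectoid. Such quotients govern the behaviour of Scholze's mod $p$ Jacquet--Langlands functor on parabolic inductions \cite{Lud,JLH,HM}. Yi \cite{Yi} recently determined which of them are perfectoid. The purpose of this article is to give a simpler proof of that result.

Fix a finite extension $K/\Qp$, a uniformizer $\pi$, and a complete algebraically closed field $C\supset K$. Let $q$ be the size of the residue field of $K$. For $n,d\geq1$, let $\cE_{n,d}$ be the standard semistable bundle of rank $n$ and degree $d$, and let $\bB^{\varphi^n=\pi^d}$ be its $v$-sheaf of sections on $\Perf_{\Fq}$. Following \cite{Yi}, for $0<k<n$ put
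\[
\Gr_{k,C}(\bB^{\varphi^n=\pi^d}):=\bigl(\Inj(\OO^k,\cE_{n,d})/\ul{\GL_k(K)}\bigr)\times_{\Spd\Fq}\Spd C,
\]
where $\Inj$ classifies the maps that are injective over every geometric point of the base.

\begin{thmx}[Yi; Theorems \ref{thm-perf} and \ref{thm-nonperf}]\label{thm-A}
Let $d\geq 1$ and $0<k<n$. Then $\Gr_{k,C}(\bB^{\varphi^n=\pi^d})$ is representable by a perfectoid space if and only if $kd<n$.
\end{thmx}

The case $d=1$ is \cite[Conjecture~5.4]{HM}, and is the case used for the vanishing theorems of \cite[\S6]{Yi}.

Our proof rests on a general criterion. Call an element of a ring with an action of a profinite group \emph{smooth} if its stabilizer is open.

\begin{thmx}[Theorem \ref{thm-quot}]\label{thm-B}
Let a profinite group $G$ act on an affinoid perfectoid space $\Spa(A,A^+)$ over $C^\flat$. If the smooth elements are dense in $A$, then the $v$-sheaf quotient is the affinoid perfectoid space $\Spa(A^G,A^{+G})$.
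\end{thmx}

The reason is that smooth elements are integral over $A^G$. The action need not be free, and no \'etaleness has to be checked.

Suppose $kd<n$. Then $\HHom(\OO^k,\cE_{n,d})$ is an open polydisc, exhausted by closed polydiscs that are stable under $\GL_k(\OO_K)$. Each $v\in K^k$ gives $d$ coordinate functions $x_i(v)$ on it. We take the geometric mean of $x_i(w)$ as $w$ runs over a coset of a small lattice. Multiplying the lattice by $\pi^d$ multiplies the precision of the approximating products by $q^n$, and costs a $q^{dk}$-th root. So the mean converges because $kd<n$. It is a smooth function close to $x_i(v)$, and we obtain:

\begin{thmx}[Corollary \ref{cor-disc}]\label{thm-C}
If $kd<n$, the quotient of each of these closed polydiscs by $\ul{\GL_k(\OO_K)}$ is affinoid perfectoid.
\end{thmx}

The Grassmannian is covered by open subspaces of these quotients, because the short vectors in a $k$-plane form a lattice. For $kd\geq n$, we map the space $\Div^1$ of an unramified extension of $K$ to the Grassmannian, injectively on $C^\flat$-points, and we show that it has no such map to a perfectoid space.

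\begin{rem*}[Related work]
The case $d=1$, $k=n-1$ was proved by global methods by Ludwig \cite{Lud} for $\GL_2(\Qp)$ and by Johansson--Ludwig \cite{JLH} in general. The case $d=k=1$ is due to Hansen \cite[Appendix~A]{JLH}. According to \cite{Yi}, Ma has proposed an induction that reduces the case $d=1$ to the theorem of Johansson--Ludwig. We use none of these results, and no result proved in \cite{Yi}.

The closest work is \cite{Yi}, and we owe two ideas to it. The first is the \emph{orbit norm} \cite[\S2.3]{Yi}, which Yi traces to a project of Weinstein \cite{Wei}. Our geometric mean is this construction, with the same convergence estimate, applied to cosets of a lattice in place of orbits of unit groups. For $k=1$, density of smooth elements is also a step in \cite[\S3]{Yi}. The second idea is to obstruct perfectoidness by a subsheaf $\OO(1/r)\subset\cE_{n,d}$ and by $\Div^1$, whose non-perfectoidness Yi also derives from principal ideal domains \cite[\S5]{Yi}.

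The simplifications are as follows. Theorem \ref{thm-B} replaces the tame quotients, the separating elements $\theta_m$ and the tower of finite \'etale torsors of \cite[\S\S2--3]{Yi}. Averaging over lattices removes the reduction to $k=1$, and with it the Pl\"ucker embedding of \cite[\S4]{Yi}. The converse needs no existence theorem for extensions of bundles, no Zariski closed immersions and no Lubin--Tate tower, and it treats $k=1$ and $k>1$ together.

Three further ingredients have older models. For finite groups, Theorem \ref{thm-B} is known \cite{Han}, \cite[\S2.1]{CGJ}, and our proof adapts the classical argument of \cite[Ch.~V, \S2]{Bou}. Products of a coordinate over a coset go back to Lubin's construction of isogenies \cite{Lub}. The charts of \S\ref{sec-perf} imitate Drinfeld's map from his half-space to the Bruhat--Tits building \cite{Dri}.
\end{rem*}

\subsection*{Outline of the article}
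\S\ref{sec-BC} collects what we need about vector bundles and formal coordinates. \S\ref{sec-norm} proves that smooth functions are dense. \S\ref{sec-quot} proves Theorems \ref{thm-B} and \ref{thm-C}. \S\ref{sec-perf} and \S\ref{sec-nonperf} prove the two directions of Theorem \ref{thm-A}.

\subsection*{Notation and conventions}
Put $F=C^\flat$. From now on all $v$-sheaves and their morphisms are over $\Spd C=\Spa(F,\OO_F)$, and quotients are taken in $v$-sheaves. A \emph{geometric point} is a map from $\Spa(L,L^+)$, with $L/F$ complete and algebraically closed and $L^+$ an open bounded valuation subring.

We write $K_r$ for the unramified extension of $K$ of degree $r$, and embed its residue field in $F$. For $S\in\Perf_F$, the Fargues--Fontaine curve of $E=K_r$ is $X_{S,E}$, and $X_S=X_{S,K}$. The bundle $\cE_{n,d}$ is the pushforward of $\OO(d)$ along $X_{S,K_n}\to X_S$; in particular $\cE_{r,1}=\OO(1/r)$. We abbreviate
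\[
\cE=\cE_{n,d},\qquad \cH=\HHom(\OO^k,\cE),\qquad \cI=\Inj(\OO^k,\cE),\qquad \Gr=\cI/\ul{\GL_k(K)}.
\]
Thus $\Gr$ is the sheaf in Theorem \ref{thm-A}. An $S$-point of $\cH$ is the same as a $K$-linear map $s:K^k\to H^0(X_S,\cE)$, and $g\in\GL_k(K)$ sends it to $s\circ g$. Finally, $\Lambda=\OO_K^k$ has standard basis $e_1,\dots,e_k$.

\section{Absolute Banach--Colmez spaces}\label{sec-BC}

This section records two consequences of semistability and sets up coordinates on $\cH$.

\subsection{Injections of vector bundles}
We use the classification of bundles over a geometric point \cite{FF}, \cite[Theorem~II.2.14]{FS}. Every bundle on $X_L$ is a direct sum of the stable bundles $\OO(\lambda)$, $\lambda\in\mathbb{Q}$. Tensor products of semistable bundles are semistable, $H^0(X_L,\OO)=K$, and $H^0(X_L,\OO(\lambda))\neq0$ for $\lambda\geq0$. We pass freely to the algebraic curve, which is regular, integral and of dimension one.

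\begin{lem}\label{lem-bundles}
\leavevmode
\begin{renumerate}
\item If $kd<n$, a geometric point $s$ of $\cH$ lies in $\cI$ if and only if $s:K^k\to H^0(X_L,\cE)$ is injective.
\item If $kd\geq n$, there are an integer $1\leq r\leq k$ and an injection $\beta:\OO(1/r)\oplus\OO^{k-r}\to\cE$ on $X_F$.
\end{renumerate}
\end{lem}

\begin{proof}
By semistability, a subsheaf of $\cE$ of rank $j$ has degree at most $jd/n$.

(i) Necessity is clear. Conversely, let $\cF$ be the image of $\OO^k\to\cE$, of rank $j\leq k$. Its slopes are nonnegative and its degree is less than $1$, so $\cF\cong\OO^j$. If $s$ is injective, then $K^k$ embeds in $H^0(X_L,\cF)=K^j$. Hence $j=k$, and $\OO^k\to\cE$ is injective.

(ii) Let $r$ be minimal with $rd\geq n$. The bundle $\OO(-1/r)\otimes\cE$ is semistable of nonnegative slope, so there is a nonzero map $\alpha:\OO(1/r)\to\cE$. The image of $\alpha$ has positive degree, so its rank $j\leq r$ satisfies $jd\geq n$. Thus $j=r$ and $\alpha$ is injective. A nonzero section of $\OO(d)$ on $X_{F,K_n}$ pushes forward to an injection $\OO^n\to\cE$, so global sections span the generic fibre of $\cE$. Define $\beta$ by $\alpha$ together with $k-r$ sections that are generically independent modulo the image of $\alpha$.
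\end{proof}

\subsection{Formal coordinates}
The following standard description of BC spaces is also the starting point of \cite[\S2.1]{Yi}.

\begin{thm}[Fargues--Fontaine, Scholze--Weinstein]\label{thm-formal}
Let $0<d<n$. There is a $d$-dimensional formal $\OO_K$-module law $\cG$ over $\Fq$ with
\[
[\pi^d](T_1,\dots,T_d)=(T_1^{q^n},\dots,T_d^{q^n}),
\]
together with $\OO_K$-linear isomorphisms $\cG(R^{\circ\circ})\cong H^0(X_S,\cE)$, functorial in $S=\Spa(R,R^+)\in\Perf_F$. Here $\cG(R^{\circ\circ})$ is the set $(R^{\circ\circ})^d$ with the module structure given by $\cG$.
\end{thm}

One takes for $\cG$ the formal module $\cG_{d,n}$ of \cite[\S4.3]{FF}, cut out in the Witt covectors by $\mathsf{V}^d=\mathsf{F}^{n-d}$; the relation $\mathsf{F}\mathsf{V}=\pi$ gives $\pi^d=\mathsf{F}^n$. Since $R^+$ is perfect, $\cG(R^{\circ\circ})$ is the module of points of the universal cover of $\cG$. It is identified with $H^0(X_S,\cE)$ in \cite[Proposition~4.4.5]{FF} over a field, and in families by \cite[Theorem~A, Proposition~3.1.3]{SW}, as in the proof of \cite[Proposition~II.2.5(iv)]{FS}.

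Assume $d<n$. For $v\in K^k$ and $1\leq i\leq d$, let $x_i(v)$ be the function on $\cH$ that sends $s$ to the $i$-th coordinate of $s(v)$. By Theorem \ref{thm-formal}, $\cH$ is the perfectoid open unit polydisc over $F$ with coordinates $x_i(e_j)$. The group acts on these functions by $g\cdot x_i(v)=x_i(gv)$.

\begin{lem}\label{lem-coord}
Evaluate the functions $x_i(v)$ at a point of $\cH(R,R^+)$, and let $J(v)\subset R^+$ be the ideal generated by $x_1(v),\dots,x_d(v)$. For $v,w\in K^k$ and $a\in\OO_K$, we have
\[
x_i(v+w)-x_i(v)\in J(w),\qquad x_i(av)\in J(v),\qquad x_i(\pi^dv)=x_i(v)^{q^n}.
\]
\end{lem}

\begin{proof}
The $i$-th component of the group law $\cG(T,T')$ is congruent to $T_i$ modulo $(T'_1,\dots,T'_d)$, and $[a](T)$ has no constant term. A power series over $\Fq$ maps topologically nilpotent arguments into $R^+$. This gives the first two claims, and the third is the formula for $[\pi^d]$.
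\end{proof}

\section{Orbit norms along lattices}\label{sec-norm}

Here we approximate the coordinates of $\cH$ by smooth functions. Assume $kd<n$, and put $G=\GL_k(\OO_K)$. For a pseudouniformizer $\varpi\in F$, consider the closed polydisc
\[
\cD_\varpi=\{|x_i(e_j)|\leq|\varpi|\text{ for all }i,j\}=\Spa(A,A^+)\subset\cH,
\qquad A=F\bigl\langle (x_i(e_j)/\varpi)^{1/p^\infty}\bigr\rangle .
\]
Lemma \ref{lem-coord} gives $x_i(v)\in\varpi A^+$ for all $v\in\Lambda$, so $\cD_\varpi$ is $G$-stable. Put $\Lambda_m=\pi^{dm}\Lambda$ for $m\geq0$. The same lemma gives, for $v,w\in\Lambda$,
\begin{equation}\label{eq-cong}
v\equiv w \bmod \Lambda_m\quad\Longrightarrow\quad x_i(v)\equiv x_i(w)\bmod \varpi^{q^{nm}}A^+ .
\end{equation}

\begin{prop}\label{prop-dense}
The $G$-smooth elements are dense in $A$.
\end{prop}

\begin{proof}
Fix $i$, a vector $v\in\Lambda$, and $m\geq1$. Let $Q=q^{dk}$, which is the index of $\Lambda_{j+1}$ in $\Lambda_j$ for every $j$. For each $\ell\geq0$, choose any set $\Sigma_\ell$ of representatives for the $Q^\ell$ classes in $(v+\Lambda_m)/\Lambda_{m+\ell}$, and put
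\[
P_\ell=\prod_{w\in\Sigma_\ell}x_i(w)^{1/Q^\ell}\in A^+ .
\]
Each class modulo $\Lambda_{m+\ell}$ contains exactly $Q$ elements of $\Sigma_{\ell+1}$. By \eqref{eq-cong},
\[
\prod_{w\in\Sigma_{\ell+1}}x_i(w)\equiv\prod_{w\in\Sigma_\ell}x_i(w)^Q \mod \varpi^{q^{n(m+\ell)}}A^+ .
\]
Taking $Q^{\ell+1}$-th roots is an automorphism of the perfect ring $A^+$, so
\begin{equation}\label{eq-step}
P_{\ell+1}\equiv P_\ell \mod \varpi^{c_\ell}A^+,\qquad c_\ell=q^{nm-dk}\,q^{(n-dk)\ell}.
\end{equation}
As $kd<n$, the exponents $c_\ell$ increase to infinity. Hence $P_\ell$ converges to some $P\in A^+$. The estimate \eqref{eq-step} holds for arbitrary choices of $\Sigma_\ell$ and $\Sigma_{\ell+1}$, so interleaving two sequences of choices shows that $P$ is independent of them.

If $g\in G$ is congruent to $1$ modulo $\pi^{dm}$, then $g$ preserves $v+\Lambda_m$ and each $\Lambda_{m+\ell}$. The sets $g\Sigma_\ell$ are then another choice of representatives, so $gP=P$. Thus $P$ is smooth. Taking $\Sigma_0=\{v\}$ in \eqref{eq-step} gives
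\[
P\equiv x_i(v)\mod \varpi^{q^{nm-dk}}A^+ .
\]
Letting $m\to\infty$, we see that $x_i(v)$ is a limit of smooth elements.

The smooth elements form an $F$-subalgebra of $A$ that is stable under $p$-th roots, and so does their closure. This closure contains every $x_i(e_j)$, so it is $A$.
\end{proof}

\section{Quotients by profinite groups}\label{sec-quot}

We now turn density of smooth elements into representability of the quotient.

\begin{thm}\label{thm-quot}
Let $G$ be a profinite group, and let $\ul G$ act on an affinoid perfectoid space $\cX=\Spa(A,A^+)$ over $F$. Suppose that the subring $A^{\sm}$ of smooth elements is dense in $A$. Then $\cZ=\Spa(A^G,A^{+G})$ is affinoid perfectoid, and $\cX/\ul G\cong\cZ$.
\end{thm}

\begin{proof}
The ring $A^G$ is a closed perfect $F$-subalgebra of $A$, hence perfectoid, and $A^{+G}=A^G\cap A^+$ is a ring of integral elements. The map $\cX\to\cZ$ is $\ul G$-invariant. We claim that for every geometric point $z:(A^G,A^{+G})\to(L,L^+)$, the lifts of $z$ to $\cX(L,L^+)$ form exactly one $G$-orbit.

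If $H\subset G$ is an open normal subgroup, each $a\in A^H$ is a root of
\begin{equation}\label{eq-poly}
\prod_{g\in G/H}(T-ga)\in A^G[T].
\end{equation}
So $A^{\sm}$ is integral over $A^G$, and likewise $A^{\sm}\cap A^+$ is integral over $A^{+G}$. Since $L$ is algebraically closed, $z$ extends to a ring homomorphism $x:A^{\sm}\to L$. Since $L^+$ is integrally closed, $x$ maps $A^{\sm}\cap A^+$ into $L^+$. Being $F$-linear, $x$ is therefore continuous. By density it extends to a map $(A,A^+)\to(L,L^+)$, which is a lift of $z$.

Let $x'$ be a second lift. Both $x$ and $x'$ send \eqref{eq-poly} to the same polynomial over $L$. So for each $a\in A^H$ we have $x'(a)=x(ga)$ for some $g\in G/H$. In other words, $A^H$ is the union of the finitely many $F$-subspaces $\ker(x'-x\circ g)\cap A^H$. As $F$ is infinite, one of them is all of $A^H$. The sets
\[
\{g\in G: x'=x\circ g\text{ on }A^H\}
\]
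are thus nonempty and closed, and they shrink with $H$. By compactness they have a common element $g$, and then $x'=x\circ g$ on $A$ by density. This proves the claim.

By the claim, $\cX\to\cZ$ and $\ul G\times\cX\to\cX\times_{\cZ}\cX$ are surjective maps of affinoid perfectoid spaces, hence $v$-covers. The first makes $\cZ$ the coequalizer of $\cX\times_\cZ\cX\rightrightarrows\cX$. The second identifies this coequalizer with $\cX/\ul G$.
\end{proof}

Together with Proposition \ref{prop-dense}, this gives:

\begin{cor}\label{cor-disc}
If $kd<n$, then $\cD_\varpi/\ul{\GL_k(\OO_K)}$ is affinoid perfectoid for every pseudouniformizer $\varpi\in F$.\qed
\end{cor}

\section{Perfectoid Grassmannians}\label{sec-perf}

It remains to pass from $G=\GL_k(\OO_K)$ to $\GL_k(K)$. We continue to assume $kd<n$. For a point $s\in|\cH|$ and $v\in K^k$, put $|v|_s=\max_i|x_i(v)(s)|$. By Lemma \ref{lem-coord},
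\begin{equation}\label{eq-norm}
|v+w|_s\leq\max(|v|_s,|w|_s),\qquad |av|_s\leq|v|_s\ \ (a\in\OO_K),\qquad |\pi^dv|_s=|v|_s^{q^n}.
\end{equation}
For pseudouniformizers $\varpi,\varpi'\in F$ with $|\varpi|<|\varpi'|$, define
\[
\cU_{\varpi,\varpi'}=\{s\in|\cD_\varpi| : |v|_s\geq|\varpi'|\text{ for all }v\in K^k\setminus\Lambda\}.
\]

\begin{lem}\label{lem-charts}
\leavevmode
\begin{renumerate}
\item Each $\cU=\cU_{\varpi,\varpi'}$ is open in $\cD_\varpi$ and is $G$-stable.
\item If $g\in\GL_k(K)$ and $\cU g$ meets $\cU$, then $g\in G$.
\item The sheaf $\cI$ is the union of the open subspaces $\cU_{\varpi,\varpi'}\,g$ of $\cH$, for $g\in\GL_k(K)$ and $\varpi,\varpi'$ as above.
\end{renumerate}
\end{lem}

\begin{proof}
(i) Stability is clear. Let $\Theta$ be a finite set of representatives for the nonzero classes in $\pi^{-1}\Lambda/\Lambda$. For $v\notin\Lambda$, some $\theta\in\Theta$ lies in $\OO_Kv+\Lambda$, so $|\theta|_s\leq\max(|v|_s,|\varpi|)$ on $\cD_\varpi$. Therefore $\cU$ is cut out in $\cD_\varpi$ by the finitely many open conditions $|\theta|_s\geq|\varpi'|$, $\theta\in\Theta$.

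(ii) For $s\in\cU$ we have $\Lambda=\{v:|v|_s\leq|\varpi|\}$. If also $s\circ g\in\cU$, it follows that $g^{-1}\Lambda=\Lambda$.

(iii) Membership in either side can be tested on geometric points. If $s\in\cU$ and $v\neq0$, some multiple of $v$ lies outside $\Lambda$, so $s(v)\neq0$. Hence $\cU\subset\cI$ by Lemma \ref{lem-bundles}(i).

Conversely, let $s\in\cI(L,L^+)$. Define $\|v\|_s$ in the same way as $|v|_s$, but using the real-valued absolute value of $L$ that extends the one on $F$. It satisfies \eqref{eq-norm}, and $0<\|v\|_s<1$ for $v\neq0$. So $M=\{v:\|v\|_s\leq1/2\}$ is an $\OO_K$-submodule of $K^k$. For $v\neq0$, the number $\|\pi^{dm}v\|_s=\|v\|_s^{q^{nm}}$ tends to $0$ as $m\to+\infty$ and to $1$ as $m\to-\infty$. Thus $M$ spans $K^k$ and contains no line, so it is a lattice. After replacing $s$ by some $s\circ g$, we may assume $M=\Lambda$. Choose $\varpi,\varpi'$ with
\[
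1/2<|\varpi|<|\varpi'|<\min_{\theta\in\Theta}\|\theta\|_s .
\]
Because $L^{\circ\circ}\subset L^+$, strict inequalities for the real absolute value imply the corresponding inequalities for the valuation defined by $L^+$. Hence $s\in\cU_{\varpi,\varpi'}$.
\end{proof}

\begin{thm}\label{thm-perf}
If $kd<n$, then $\Gr$ is representable by a perfectoid space.
\end{thm}

\begin{proof}
Being an open immersion is $v$-local on the target \cite[Proposition~10.11]{Sch}. So an open subsheaf that is stable under a group action gives an open subsheaf of the quotient. For $\cU=\cU_{\varpi,\varpi'}$, Lemma \ref{lem-charts} therefore yields
\[
\cD_\varpi/\ul G\ \supset\ \cU/\ul G\ \cong\ \Bigl(\bigcup_{g}\cU g\Bigr)\Big/\ul{\GL_k(K)}\ \subset\ \Gr,
\]
where both inclusions are open and the isomorphism comes from part (ii). The left-hand side is perfectoid by Corollary \ref{cor-disc}. By part (iii), the perfectoid open subspaces $\cU/\ul G$ cover $\Gr$.
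\end{proof}

\section{Non-perfectoid Grassmannians}\label{sec-nonperf}

We finish with the converse. Let $E=K_r$, and let $Y$ be the adic space over $E$ with $X_{F,E}=Y/\varphi^\Z$. We use three standard facts.

\begin{enumerate}[label=(\alph*),itemsep=0mm]
\item One has $Y^\diamond=\Spd E\times_{\Spd\F_{q^r}}\Spd F$ and $|Y^\diamond|=|Y|$. The $F$-points of $Y^\diamond$ are the classical points $y$ of $Y$, whose residue fields $C_y$ are the untilts of $F$ over $E$ \cite[\S II.1]{FS}.
\item The quotient of $Y^\diamond$ by the Frobenius of $\Spd E$ is the space
\[
\Div^1_E\cong\bigl(\BC(\OO_{X_{F,E}}(1))\setminus\{0\}\bigr)/\ul{E^\times}.
\]
Its $F$-points are the Frobenius orbits of classical points \cite{Far}, \cite[Corollary~II.2.4]{FS}.
\item Every classical point has a basis of neighbourhoods $V=\Spa(B,B^+)$ that are connected rational subsets of the standard affinoid annuli of $Y$. For such $V$, the ring $B\widehat\otimes_E\Cp$ is perfectoid, and $B$ is a principal ideal domain whose maximal ideals are the classical points of $V$. There are infinitely many of these, and finitely many in each Frobenius orbit \cite[\S II.1, especially Proposition~II.1.1 and Corollary~II.1.12]{FS}.
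\end{enumerate}

\begin{lem}\label{lem-rigid}
No morphism from $\Div^1_E$ to a perfectoid space over $F$ is injective on $F$-points.
\end{lem}

\begin{proof}
Compose such a morphism with $Y^\diamond\to\Div^1_E$, and call the result $f$. Fix a classical point $y_0$. Choose a neighbourhood $V$ of $y_0$ as in (c) such that $f$ maps $V^\diamond$ into an affinoid perfectoid open $\Spa(R,R^+)$. By (b) and (c), it suffices to show that $f(y)=f(y_0)$ for every classical $y\in V$.

Let $a\in R$, and consider the function $b=f^*a-a(f(y_0))$ on $V^\diamond$. It pulls back to a $\Gal(\overline E/E)$-invariant element
\[
(b_0,b_1,\dots)\in(B\widehat\otimes_E\Cp)^\flat=\varprojlim_{t\mapsto t^p}B\widehat\otimes_E\Cp .
\]
The invariants of $\Cp$ are $E$ by the Ax--Sen--Tate theorem \cite{Ax}. The $E$-Banach space $B$ has an orthonormal basis for a suitable norm, so the invariants of $B\widehat\otimes_E\Cp$ are $B$. Thus every $b_m$ lies in $B$.

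At a classical point $y$, the value $b(y)\in F=C_y^\flat$ is the sequence $(b_m(y))_m$. Since $b(y_0)=0$, every $b_m$ lies in the maximal ideal $\mathfrak m$ of $y_0$. Then $b_0=b_m^{p^m}\in\mathfrak m^{p^m}$ for all $m$. As $B$ is a principal ideal domain, $b_0=0$, and so all $b_m$ vanish. Hence $a(f(y))=a(f(y_0))$ for all $a\in R$ and all classical $y\in V$, as required.
\end{proof}

\begin{thm}\label{thm-nonperf}
If $kd\geq n$, then $\Gr$ is not representable by a perfectoid space.
\end{thm}

\begin{proof}
Take $r$ and $\beta$ from Lemma \ref{lem-bundles}(ii), and let $E=K_r$. Injectivity of $\beta$ means that $\wedge^k\beta\neq0$, so it persists over every geometric point. Fix a $K$-basis of $E$. For $S\in\Perf_F$, the covering $\nu:X_{S,E}\to X_S$ satisfies $\nu_*\OO=E\otimes_K\OO\cong\OO^r$ and $\nu_*\OO(1)=\OO(1/r)$.

Let $t\in H^0(X_{S,E},\OO(1))$ be nonzero over every geometric point. Then the composite
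\[
s_t:\ \OO^r\oplus\OO^{k-r}\xrightarrow{\ \nu_*t\,\oplus\,\id\ }\OO(1/r)\oplus\OO^{k-r}\xrightarrow{\ \beta\ }\cE
\]
is injective over every geometric point, so $s_t\in\cI(S)$. The map $t\mapsto s_t$ is equivariant for $E^\times\subset\GL_r(K)\subset\GL_k(K)$. By (b), it descends to a morphism $\Div^1_E\to\Gr$.

Pro-\'etale torsors over $\Spa(F,\OO_F)$ are trivial, so the $F$-points of these two quotients are orbits of $F$-points. The orbit of $s_t$ determines the subspace
\[
s_t(K^k)=\beta(Et\oplus K^{k-r})\subset H^0(X_F,\cE).
\]
Since $\beta$ is injective, this subspace determines the line $Et$. So $\Div^1_E\to\Gr$ is injective on $F$-points, and Lemma \ref{lem-rigid} shows that $\Gr$ is not perfectoid.
\end{proof}

\end{document}
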